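\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\f}{\mathscr{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}

\title[A sum-of-squares proof]{A sum-of-squares proof that quantization commutes with reduction for Riemannian foliations}
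\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
We give a short proof of the quantization-commutes-with-reduction theorem of Lin, Loizides, Sjamaar and Song for transversely symplectic Riemannian foliations. On invariant sections, the square of the Tian--Zhang deformation of the Dirac operator is a sum of squares up to a lower order error. This one identity replaces both the index theory of transversely elliptic symbols and the study of the critical points of the norm-square of the moment map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that a compact connected Lie group $G$ acts on a compact symplectic manifold $M$, with moment map $\mu$ and prequantum line bundle $L$. The index of the Spin$_c$ Dirac operator with coefficients in $L$ is a virtual representation of $G$. When $0$ is a regular value of $\mu$, the $[Q,R]=0$ theorem says that its invariant part is the Riemann--Roch number of $\mu^{-1}(0)/G$. This was conjectured by Guillemin and Sternberg \cite{GS} and proved by Meinrenken \cite{Meinrenken}. Tian and Zhang \cite{TZ} found an analytic proof, and Paradan \cite{Paradan} a K-theoretic one.

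Lin, Loizides, Sjamaar and Song \cite{LLSS} extended the theorem to closed $2$-forms of constant rank whose null foliation $\f$ is Riemannian. In their setting a Lie algebra $\g$ acts by transverse vector fields, and the Dirac operator is applied to sections that are constant along the leaves. Its index is denoted $RR_\g(M,\f,L)$. The reduced space is $M_0=\mu^{-1}(0)$, with the foliation $\f_0$ spanned by $\f$ and $\g$ and the line bundle $L_0=L|_{M_0}$. The purpose of this article is to give a simpler proof of their main result.

\begin{theorem}[\cite{LLSS}]\label{t:intro}
$RR_\g(M,\f,L)^\g=RR(M_0,\f_0,L_0)$.
\end{theorem}

The precise statement is Theorem \ref{t:main}, whose hypotheses are those of \cite[Theorem 5.5]{LLSS}. In particular $\g$ may be non-abelian, and $M$ may be non-compact provided that the foliation is complete and its space of leaf closures is compact.

The proof in \cite{LLSS}, the only earlier one known to us, follows Paradan's. It extends Atiyah's theory of transversely elliptic symbols \cite{Atiyah} to foliations, including the excision, product and free action theorems. It then expands the index as a sum over the critical set of $|\mu|^2$, and disposes of the non-zero critical values by an inequality between weights and roots. For the trivial foliation, the proof of Tian and Zhang also examines the non-zero critical points, where it needs a local estimate. Near $\mu^{-1}(0)$ it uses the asymptotic spectral analysis of Bismut and Lebeau \cite{BL}.

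Our proof makes no reference to the non-zero critical points. Let $f=\frac12|\mu|^2$ and let $A_t$ be the sum of $e^{-tf}\bar\partial e^{tf}$ and its adjoint. On invariant sections, and up to a lower order error,
\begin{equation}\label{e:intro}
A_t^2\equiv \sum_j\alpha_j^*\alpha_j+2t\sum_r I_r^*I_r+4\pi t|\mu|^2 .
\end{equation}
Here the $\alpha_j$ are the components of $e^{-tf}\nabla^{1,0}e^{tf}$, and $I_r$ is contraction with the $(0,1)$ part of the gradient of the component $\mu_r$. The identity holds on all of $M$. If $A_ts$ stays bounded as $t\to\infty$, then the third term pushes $s$ to $M_0$, the second pushes its values into the spinor bundle of $\f_0$, and the first makes it Gaussian in the normal directions. It follows that a $2\times2$ matrix built from $A_t$ and the reduced Dirac operator is invertible, so the two indices agree.

Several ingredients are borrowed. The deformation is that of Tian and Zhang \cite{TZ}, and so is the idea of inserting Kostant's formula into its square. Gaussian extension from the zero level comes from \cite{BL,TZ}; see also \cite{Braverman}. Commuting weighted derivatives, and trading $\nabla^{0,1}$ for $\nabla^{1,0}$, are classical devices \cite{AN,Hormander}. The $2\times 2$ matrix is a variant of a Grushin problem \cite{SZ}. Passing to the Molino manifold is the method of El Kacimi-Alaoui \cite{Kacimi}, also used in \cite{LLSS}, and Witten deformations of basic Dirac operators were studied in \cite{PR}. What we have not found in the literature is the arrangement \eqref{e:intro}, and its use to control $s$ both away from and near the zero level.

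In Section \ref{s:background} we move the problem to a compact manifold, and in Section \ref{s:index} we express both sides of Theorem \ref{t:intro} as indices there. The identity \eqref{e:intro} is proved in Section \ref{s:localization} and the theorem in Section \ref{s:qr}. From \cite{LLSS} we take only definitions. Apart from basic differential geometry, the proof uses Molino's fibration theorem, elliptic regularity, and the spectrum of the harmonic oscillator.

\section{Background on Riemannian foliations}\label{s:background}

In this section we fix the hypotheses, and describe invariant sections as equivariant functions on a compact manifold.

\subsection{Transverse structures}\label{s:data}
Let $\f$ be a foliation of $M$ of codimension $2n$, with normal bundle $N\f$. A function, a tensor on $N\f$, or a bundle with connection is \emph{basic} if it is locally pulled back from the local leaf spaces. Local computations with basic objects are thus computations on an ordinary manifold. We assume given the following data.
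\begin{enumerate}[(i)]
\item A closed basic $2$-form $\omega$, non-degenerate on $N\f$, and a basic compatible complex structure $J$ on $N\f$. The metric $g=\omega(\cdot,J\cdot)$ is the restriction to $T\f^\perp\simeq N\f$ of a complete Riemannian metric $g_M$ on $M$. The space $M/\ol\f$ of leaf closures is compact.
\item A basic Hermitian line bundle with connection $(L,\nabla^L)$ such that $\frac{\ii}{2\pi}(\nabla^L)^2=\omega$.
\item A Lie algebra $\g$ with an invariant inner product, a homomorphism $a$ from $\g$ to the transverse Killing fields, and a basic equivariant map $\mu\colon M\to\g^*$ with $\iota(a(\xi))\omega=-\dd\pair{\mu}{\xi}$. The element $\xi\in\g$ acts on $L$ by Kostant's formula $\nabla^L_{a(\xi)}+2\pi\ii\pair{\mu}{\xi}$.
\end{enumerate}
An object is \emph{invariant} if it is basic and $\g$-invariant. Fix an orthonormal basis $\xi_1,\dots,\xi_\ell$ of $\g$ and put
\[ \mu_r=\pair{\mu}{\xi_r},\qquad V_r=a(\xi_r)=J\grad\mu_r,\qquad f=\tfrac12|\mu|^2 .\]

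The spinor bundle is $S=\wedge N^*\f^{0,1}\otimes L$. The transverse Dirac operator $D$ is the composition of a basic $\g$-invariant Clifford connection with Clifford multiplication. By definition, $RR_\g(M,\f,L)$ is the kernel minus the cokernel of $D$, as a map from even to odd smooth basic sections of $S$.

We compute with the connection $\nabla=\nabla^{LC}-\frac12J(\nabla^{LC}J)$, where $\nabla^{LC}$ is the transverse Levi-Civita connection. It preserves $g$ and $J$, and its torsion is denoted $\Tor$. Together with $\nabla^L$ it induces a connection $\nabla$ on $S$, which differs from the Clifford connection by an invariant tensor.

\subsection{The reduced space}\label{s:reduced}
Assume from now on that $0$ is a regular value of $\mu$, and let $M_0=\mu^{-1}(0)$. Along $M_0$ the $V_r$ are linearly independent, and $\omega(V_r,V_{r'})=0$ by equivariance. Writing $\g_M$ for their span, we get an invariant orthogonal splitting
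\begin{equation}\label{e:split}
N\f|_{M_0}=N_0\oplus\g_M\oplus J\g_M .
\end{equation}
The last summand is spanned by the $\grad\mu_r$ and is normal to $M_0$. The first is $J$-stable, and is the normal bundle of the foliation $\f_0$ of $M_0$ spanned by $\f$ and $\g_M$. The spinor bundle of $\f_0$ is the subbundle
\[ S_0=\wedge (N_0^*)^{0,1}\otimes L_0\subset S|_{M_0} \]
annihilated by contraction with all the $(\grad\mu_r)^{0,1}$. Since $\mu$ vanishes on $M_0$, a section of $S_0$ is basic for $\f_0$ exactly when it is invariant. The integer $RR(M_0,\f_0,L_0)$ is the index of the transverse Dirac operator $D_0$ of $\f_0$ on such sections.

\subsection{The Molino manifold}\label{s:molino}
We need one result from Molino's theory.

\begin{theorem}[\cite{Molino}, Section 4.5]\label{t:molino}
Let $(P,\f_P)$ be a connected foliated manifold. Suppose that $N\f_P$ has a global frame of basic sections, each represented by a complete vector field. Then the leaf closures of $\f_P$ are the fibers of a locally trivial fibration of $P$ over a manifold $W$.
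\end{theorem}

Let $P\to M$ be the bundle of pairs consisting of an orthonormal frame $e_1,\dots,e_{2n}$ of $N\f$ with $e_{n+j}=Je_j$, and a unit vector in $L$. It is a principal bundle for $H=U_n\times U_1$, with a basic connection $\theta$ given by $\nabla$. The horizontal lifts of the leaves of $\f$ form a foliation $\f_P$. The bundle $N\f_P$ has a basic frame consisting of the horizontal lifts $E_j$ of the $e_j$, and the vertical fields $\eta_\nu$ generated by an orthonormal basis of the Lie algebra of $H$. Lifting $e_j$ from $T\f^\perp$, we represent all of these by unit vector fields for the complete metric $g_M+|\theta|^2$ on $P$. Such fields are complete, so Theorem \ref{t:molino} applies to each component of $P$ and produces an $H$-manifold $W$.

The proper map $P\to M$ sends leaf closures onto leaf closures and identifies $W/H$ with $M/\ol\f$. Hence $W$ is compact. The basic functions on $P$ are the smooth functions on $W$, so basic sections of $N\f_P$ descend to vector fields on $W$, for which we keep the same names. The $E_j$ and $\eta_\nu$ span $TW$. We give $W$ the Riemannian metric dual to $\sum E_j\otimes E_j+\sum\eta_\nu\otimes\eta_\nu$.

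Write $S=P\times_H\Delta$ with $\Delta=\wedge\mathbb C^n$. Taking components in a frame identifies basic sections of $S$ with $H$-equivariant functions $W\to\Delta$, and turns $\nabla_{e_j}$ into $E_j$. The same applies to other basic tensors. In particular $\mu$ and $f$ are $H$-invariant functions on $W$.

The action of $\xi\in\g$ preserves $g$, $J$, $\nabla$ and the metric of $L$. It therefore lifts to $P$, and descends to an $H$-invariant Killing field on $W$ that commutes with the $E_j$. The map $\mu$ intertwines the flow of this field with a one-parameter subgroup of $O(\g^*)$. Let $\ol G$ be the closure of the group generated by these pairs of flows in the compact Lie group $\mathrm{Isom}(W)\times O(\g^*)$, and set $K=\ol G\times H$. We let $\ol G$ act trivially on $\Delta$ and $H$ trivially on $\g^*$. Then $\mu$ is $K$-equivariant, and the space of invariant sections of $S$ is
\[ \E=C^\infty(W,\Delta)^K. \]
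The zero set $W_0$ of $\mu$ in $W$ is a compact regular level set, with preimage $P|_{M_0}$ in $P$. The bundle $S_0$ corresponds to a graded $K$-invariant subbundle $\Delta_0\subset W_0\times\Delta$, and the space of $\f_0$-basic sections of $S_0$ is
\[ \E_0=C^\infty(W_0,\Delta_0)^K. \]
We write $p(x)$ for the orthogonal projection of $\Delta$ onto the fiber of $\Delta_0$ at $x\in W_0$.

For a small ball $U\subset\g^*$ about $0$, the nearest point projection $x$ to $W_0$ and the map $y=\mu$ give a $K$-equivariant diffeomorphism
\begin{equation}\label{e:tube}
(x,y)\colon \mu^{-1}(U)\to W_0\times U .
\end{equation}
In these coordinates $f=\frac12|y|^2$, and the fibers of $x$ meet $W_0$ orthogonally. Choose a positive $K$-invariant density on $W_0$. After shrinking $U$, choose one on $W$ that equals the product of this density with $\dd y$ on $W_0\times U$. All adjoints and $L^2$ norms $\|\cdot\|$ refer to these densities.

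\section{Transverse index theory}\label{s:index}

In this section we replace $D$ and $D_0$ by formally self-adjoint operators on $W$ and $W_0$.

\subsection{Transversely elliptic operators}
Let a compact Lie group act on a graded Hermitian vector bundle over a compact manifold with invariant density. Write $L^2_k$ for the Sobolev space of order $k$ of \emph{invariant} sections. An invariant differential operator is \emph{transversely elliptic} if its symbol is invertible at every non-zero covector that annihilates the orbit directions. The following facts are standard (cf. \cite{Atiyah}).

\begin{lemma}\label{l:elliptic}
Let $T$ be an odd transversely elliptic operator of first order.
\begin{enumerate}[\upshape(a)]
\item If $s\in L^2_0$ and $Ts\in L^2_k$, then $s\in L^2_{k+1}$. Moreover $\|s\|_{L^2_1}\le C(\|Ts\|+\|s\|)$.
\item The restrictions $T^\pm$ to even and odd sections are Fredholm from $L^2_1$ to $L^2_0$, with the same kernel and cokernel as on smooth invariant sections. Write $\ind(T)$ for the index of $T^+$. If $T=T^*$, then $T^-$ has index $-\ind(T)$.
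\item These indices do not change if we add to $T$ an odd operator that is bounded on $L^2_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin to $T$ the Lie derivatives along a basis of the Lie algebra. The resulting system has injective symbol, and its new components vanish on invariant sections. Elliptic regularity gives (a), for $T^*$ as well as $T$. By Rellich's lemma, $T$ has finite dimensional kernel and closed range. An invariant section orthogonal to the range is a weak solution of $T^*s=0$, by averaging test sections over the group. This and (a) give (b). Part (c) holds because $L^2_1\to L^2_0$ is compact.
\end{proof}

\subsection{The two Dirac operators}
For $1\le j\le n$ put
\[ w_j=(e_j-\ii e_{n+j})/\sqrt2,\qquad Z_j=(E_j-\ii E_{n+j})/\sqrt2 .\]
Let $\iota_j\in\End(\Delta)$ be contraction with $\bar w_j$, and let $\eps_j=\iota_j^*$ be exterior multiplication by the dual form $\bar w^j$. These are constant matrices, and $\iota_j\eps_k+\eps_k\iota_j=\delta_{jk}$. Define skew-adjoint matrices $c_1,\dots,c_{2n}$ by
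\[ \sum_{j=1}^{n}(\eps_j\bar Z_j-\iota_jZ_j)=\sum_{j=1}^{2n}c_jE_j ,\]
so that $\sqrt2c_j$ is Clifford multiplication by $e_j$. On $W$ we use the operator
\[ A=\sum_j(\eps_j\bar Z_j+\iota_j\bar Z_j^*). \]

On $W_0$, let $(\Pi_{jk})$ be the matrix of the orthogonal projection onto $N_0$ in \eqref{e:split}. The vector fields $E_j^0=\sum_k\Pi_{jk}E_k$ are tangent to $W_0$. On sections of $\Delta_0$ we use the operator
\[ B=\tfrac12(B'+B'^*),\qquad B'=p\sum_jc_jE_j^0 .\]
Both $A$ and $B$ are odd, $K$-invariant and formally self-adjoint. The adjoint of a complex vector field $Y$ is $-\bar Y$ plus a function, and Clifford multiplication by $N_0$ preserves $S_0$. Therefore
\begin{equation}\label{e:AB}
A=\sum_jc_jE_j+(\text{order }0),\qquad B=\sum_jc_jE_j^0+(\text{order }0).
\end{equation}

\begin{proposition}\label{p:indices}
The operators $A$ and $B$ are transversely elliptic for $K$, and
\[ \ind(A)=RR_\g(M,\f,L)^\g,\qquad \ind(B)=RR(M_0,\f_0,L_0). \]
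\end{proposition}

\begin{proof}
The $E_j$ and the $H$-orbit directions span $TW$, so $A$ is transversely elliptic for $H$, and hence for $K$. On basic sections, $D/\sqrt2$ differs from $A$ by a $K$-equivariant matrix function. By Lemma \ref{l:elliptic} for $H$, the kernel and cokernel of $D$ are finite dimensional representations of $\ol G$. Averaging over $\ol G$ shows that their $\g$-invariant parts are the kernel and cokernel of $D$ on $\E$. Lemma \ref{l:elliptic} for $K$ now gives the first equality.

The horizontal lift of $V_r$ differs from the lifted action of $\xi_r$ by a vertical vector. So by \eqref{e:split}, the $E_j^0$ and the $K$-orbit directions span $TW_0$, and $B$ is transversely elliptic. The Clifford connection of $S_0$ and the restriction of $\nabla$ differ by an invariant tensor. Hence on $\E_0$ the operator $D_0/\sqrt2$ differs from $B$ by a $K$-equivariant endomorphism of $\Delta_0$, which gives the second equality.
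\end{proof}

\section{Localization}\label{s:localization}

In this section we prove \eqref{e:intro} and draw the consequence that we need. Throughout $t\ge1$, and constants $C$ are independent of $t$ and of the sections involved.

\subsection{Kostant's formula}
For a real $H$-invariant function $h$ on $W$ define
\begin{gather*}
I_h=\sum_j(Z_jh)\iota_j,\qquad Q_h=\sum_{j,k}(\bar Z_kZ_jh)\,\eps_k\iota_j,\\
X_h=\sum_j\big((Z_jh)\bar Z_j-(\bar Z_jh)Z_j\big).
\end{gather*}
We abbreviate $I_{\mu_r}$ to $I_r$. This is contraction with $(\grad\mu_r)^{0,1}$, so $\Delta_0=\bigcap_r\ker I_r$ over $W_0$.

\begin{lemma}\label{l:kostant}
There are $\tau_1,\dots,\tau_{2n}\in C^\infty(W,\End\Delta)$ such that for all $s\in\E$,
\begin{align}
(X_{\mu_r}+Q_{\mu_r})s&=2\pi\mu_rs+\sum_j(E_j\mu_r)\tau_js,\label{e:kostant1}\\
(X_f+Q_f)s&=2\pi|\mu|^2s+\sum_rI_r^*I_rs+\sum_j(E_jf)\tau_js.\label{e:kostant2}
\end{align}
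In particular $|X_{\mu_r}s|\le C|s|$ and $|X_fs|\le C|\mu||s|$.
\end{lemma}

\begin{proof}
Since $V_r=J\grad\mu_r$, we have
\[ V_r=\ii\sum_j\big((\bar Z_j\mu_r)w_j-(Z_j\mu_r)\bar w_j\big). \]
Thus $\ii\nabla_{V_r}=X_{\mu_r}$, and the $\bar w_j$-component of $\nabla_{\bar w_k}V_r$ is $-\ii\bar Z_kZ_j\mu_r$. The Lie derivative along $V_r$ preserves types, and on a $(0,1)$-form $\gamma$ it is given by
\[ (\mathcal L_{V_r}\gamma)(\bar w_k)=(\nabla_{V_r}\gamma)(\bar w_k)+\gamma(\nabla_{\bar w_k}V_r)+\gamma(\Tor(V_r,\bar w_k)). \]
Extend this as a derivation and add Kostant's formula on $L$. We find that $\xi_r$ acts on basic sections of $S$ by
\[ \nabla_{V_r}-\ii Q_{\mu_r}+2\pi\ii\mu_r+\sum_{j,k}\bar w^j(\Tor(V_r,\bar w_k))\,\eps_k\iota_j .\]
The last term is linear in the $E_j\mu_r$, with coefficients independent of $r$. Applying this operator to $s\in\E$ gives zero, and multiplying by $\ii$ gives \eqref{e:kostant1}. By the Leibniz rule,
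\[ X_f=\sum_r\mu_rX_{\mu_r},\qquad Q_f=\sum_r\mu_rQ_{\mu_r}+\sum_rI_r^*I_r, \]
and the remaining claims follow.
\end{proof}

\begin{example}
Let $M=S^2$ have area $k>0$ and the trivial foliation, and let $\g=\mathfrak{so}_3$ with its standard basis. Here $|\mu|=k/4\pi$, so every point is critical for $f$. The endomorphism $2\pi|\mu|^2+\sum I_r^*I_r$ equals $k^2/8\pi$ on $S^+=\mathcal O(k)$ and $k(k+2)/8\pi$ on $S^-\simeq\mathcal O(k+2)$. Equation \eqref{e:kostant2} says that neither bundle has a non-zero invariant section.
\end{example}

\subsection{The sum of squares}
Introduce the weighted derivatives
\[ \nabla^t_j=E_j+tE_jf,\qquad \alpha_j=Z_j+tZ_jf,\qquad \beta_j=\bar Z_j+t\bar Z_jf, \]
where the second summands are multiplication operators. The deformed operator is
\begin{equation}\label{e:At}
A_t=\sum_j(\eps_j\beta_j+\iota_j\beta_j^*)=A+t(I_f^*+I_f).
\end{equation}

\begin{definition}
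For $s\in\E$ let
\[ \|s\|_t^2=\|s\|^2+\sum_j\big(\|E_js\|^2+t^2\|(E_jf)s\|^2\big). \]
A family of operators $R_t$ on $C^\infty(W,\Delta)$ is \emph{negligible} if $\|R_ts\|\le C\|s\|_t$ for all $s\in\E$. We write $\equiv$ for equality up to a negligible family.
\end{definition}

Every vector field $Y$ on $W$ is a combination of the $E_j$ and $\eta_\nu$ with smooth coefficients. The $\eta_\nu$ annihilate $f$ and act on $\E$ by constant matrices. This has two consequences. First, the operators $\phi$, $\phi Y$ and $t\phi\,(Yf)$ are negligible for any fixed matrix function $\phi$ and complex vector field $Y$. Second,
\begin{equation}\label{e:anyY}
|(Y+tYf)s|\le C\Big(|s|+\sum_j|\nabla_j^ts|\Big),\qquad s\in\E .
\end{equation}

\begin{theorem}\label{t:squares}
We have
\begin{align}
\sum_j\beta_j^*\beta_j&\equiv\sum_j\alpha_j^*\alpha_j+2tX_f,\label{e:swap}\\
A_t^2&\equiv\sum_j\alpha_j^*\alpha_j+2t\sum_rI_r^*I_r+4\pi t|\mu|^2.\label{e:squares}
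\end{align}
\end{theorem}

\begin{proof}
There are functions $\phi_j$, independent of $t$, such that
\[ \beta_j^*=-Z_j+tZ_jf+\phi_j,\qquad \alpha_j^*=-\bar Z_j+t\bar Z_jf+\bar\phi_j .\]
The operators $\phi_j\beta_j$ and $\bar\phi_j\alpha_j$ are negligible. Expanding the remaining products gives
\[ \beta_j^*\beta_j-\alpha_j^*\alpha_j\equiv-[Z_j,\bar Z_j]-t[Z_j,\bar Z_j]f+2t\big((Z_jf)\bar Z_j-(\bar Z_jf)Z_j\big). \]
The first two terms are negligible, which proves \eqref{e:swap}.

The anticommutation relations give
\[ A_t^2=\sum_j\beta_j^*\beta_j+\sum_{j,k}\eps_k\iota_j[\beta_k,\beta_j^*]+R+R^*,\qquad R=\sum_{j<k}\eps_j\eps_k[\beta_j,\beta_k]. \]
Here $[\beta_j,\beta_k]=Y+tYf$ with $Y=[\bar Z_j,\bar Z_k]$, so $R$ and $R^*$ are negligible. Next,
\[ [\beta_k,\beta_j^*]=[Z_j,\bar Z_k]+t\bar Z_kZ_jf+tZ_j\bar Z_kf+\bar Z_k\phi_j\equiv2t\bar Z_kZ_jf .\]
Hence $A_t^2\equiv\sum\beta_j^*\beta_j+2tQ_f$, and by \eqref{e:swap}
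\[ A_t^2\equiv\sum_j\alpha_j^*\alpha_j+2t(X_f+Q_f). \]
Now substitute \eqref{e:kostant2}. The term $t\sum(E_jf)\tau_j$ is negligible.
\end{proof}

\begin{corollary}\label{c:concentration}
Let $t\to\infty$ along a sequence, and let $s=s_t\in\E$ be such that $\|s\|$ and $\|A_ts\|$ stay bounded. Then
\[ \||\mu|s\|\to0,\qquad \|I_rs\|\to0,\qquad t^{-1/2}\|\nabla_j^ts\|\to0 .\]
\end{corollary}

\begin{proof}
Here the constants may depend on the two bounds. Put $N=\|s\|_t$. Pairing \eqref{e:squares} with $s$ gives
\begin{equation}\label{e:est1}
\sum_j\|\alpha_js\|^2+2t\sum_r\|I_rs\|^2+4\pi t\||\mu|s\|^2\le C(1+N).
\end{equation}
By \eqref{e:swap}, \eqref{e:est1} and the bound $|X_fs|\le C|\mu||s|$,
\begin{equation}\label{e:est2}
\sum_{j=1}^{2n}\|\nabla_j^ts\|^2=\sum_{j=1}^n\big(\|\alpha_js\|^2+\|\beta_js\|^2\big)\le C\big(1+N+t\||\mu|s\|\big).
\end{equation}
The cross term in $\|\nabla_j^ts\|^2$ is $t\int_W(E_jf)E_j|s|^2$, which is $O(t)$ after integration by parts. Therefore
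\[ N^2\le\sum_j\|\nabla_j^ts\|^2+Ct\le C(t+N), \]
and so $N=O(t^{1/2})$. Now \eqref{e:est1} shows that $\||\mu|s\|$ and $\|I_rs\|$ are $O(t^{-1/4})$. Then \eqref{e:est2} shows that $\|\nabla_j^ts\|^2=O(t^{3/4})$.
\end{proof}

\section{Quantization commutes with reduction}\label{s:qr}

In this section we compare $A_t$ with $B$, using the coordinates \eqref{e:tube}.

\subsection{Gaussian extension}
Let $\psi_t(y)=(t/\pi)^{\ell/4}e^{-t|y|^2/2}$, a unit vector in $L^2(\g^*)$. The harmonic oscillator $\sum_r(\partial_{y_r}+ty_r)^*(\partial_{y_r}+ty_r)$ has spectrum $\{0,2t,4t,\dots\}$, and $\psi_t$ spans its kernel. So for $v\in C_c^\infty(\g^*,\Delta)$,
\begin{equation}\label{e:oscillator}
\int|v|^2\,\dd y\le\Big|\int\psi_tv\,\dd y\Big|^2+\frac1{2t}\sum_r\int|(\partial_{y_r}+ty_r)v|^2\,\dd y .
\end{equation}
Fix a radial function $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. We also regard $\chi$ as a function on $W$. Define $\Phi_t\colon\E_0\to\E$ by
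\[ (\Phi_tu)(x,y)=\chi(y)\psi_t(y)u(x), \]
extended by zero. Its adjoint is
\[ (\Phi_t^*s)(x)=p(x)\int\chi(y)\psi_t(y)s(x,y)\,\dd y .\]
Both maps preserve the grading, are bounded on each Sobolev space, and have norm at most $1$ on $L^2$. If $W_0$ is empty, then $\E_0=0$ and $\chi=0$ on $W$, and what follows applies unchanged.

\begin{proposition}\label{p:gaussian}
The map $\Phi_t$ has the following properties.
\begin{enumerate}[\upshape(a)]
\item $\|\Phi_tu\|=\kappa_t\|u\|$ for all $u\in\E_0$, where $\kappa_t\to1$ as $t\to\infty$.
\item There is a constant $C_0$ such that for all $u\in\E_0$ and $t\ge1$,
\[ \|A_t\Phi_tu-\Phi_tBu\|\le C_0\big(\|u\|+t^{-1/2}\|Bu\|\big). \]
\item If $s=s_t$ is as in Corollary \ref{c:concentration}, then $\|\Phi_t^*s\|^2\ge\|s\|^2-o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The density on $W_0\times U$ is a product, so $\kappa_t=\|\chi\psi_t\|_{L^2(\g^*)}$.

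(b) Let $\tilde u(x,y)=u(x)$. By \eqref{e:split}, along $W_0$ the field $E_j-E_j^0$ is a combination, with smooth coefficients, of the horizontal lifts of the $V_r$ and of the $\grad\mu_r$. The lift of $V_r$ is $-\ii X_{\mu_r}$, and $|X_{\mu_r}\tilde u|\le C|u|$ on $W_0$ by Lemma \ref{l:kostant} applied to $\chi\tilde u\in\E$. The lift of $\grad\mu_r$ is the gradient of $\mu_r$ on $W$. It is normal to $W_0$, so it annihilates $\tilde u$ there. Thus \eqref{e:AB} gives $|A\tilde u-Bu|\le C|u|$ on $W_0$. The coefficients of $A$ are smooth in $y$, so on the support of $\chi$,
\[ |(A\tilde u)(x,y)-(Bu)(x)|\le C\big(|u(x)|+|y|\,|\dd u(x)|\big). \]
Since $I_r(x,0)u(x)=0$ and $I_f=\sum y_rI_r$, we also have $|I_f\tilde u|\le C|y|^2|u|$ there.

The commutator of $A$ with $f$ is $I_f^*-I_f$, so \eqref{e:At} gives $A_te^{-tf}=e^{-tf}(A+2tI_f)$. Consequently
\[ A_t\Phi_tu-\Phi_tBu=\psi_t\big([A,\chi]\tilde u+\chi\,(A\tilde u-Bu)+2t\chi I_f\tilde u\big). \]
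The right side is bounded pointwise by $C\psi_t\big((1+t|y|^2)|u|+|y||\dd u|\big)$. The $L^2$ norm of $|y|^k\psi_t$ is $O(t^{-k/2})$, and $\|\dd u\|\le C(\|Bu\|+\|u\|)$ by Lemma \ref{l:elliptic}(a). This proves (b).

(c) Write $p=p(x)$ on $W_0\times U$. We estimate the three terms in
\[ \|s\|^2=\int_W(1-\chi^2)|s|^2+\|(1-p)\chi s\|^2+\|p\chi s\|^2 \]
by means of Corollary \ref{c:concentration}. The first is $o(1)$ because $1-\chi^2\le C|\mu|^2$. The $I_r(x,0)$ have common kernel $\Delta_0$, of constant rank over the compact manifold $W_0$. So on the support of $\chi$,
\[ |(1-p)s|\le C\sum_r|I_r(x,0)s(x,y)|\le C\Big(\sum_r|I_rs|+|\mu||s|\Big), \]
and the second term is $o(1)$. For the third, apply \eqref{e:oscillator} to $v=p(x)\chi s(x,\cdot)$ and integrate over $x$. Since $y_r=\partial_{y_r}f$, we may use \eqref{e:anyY} with $Y=\chi\,\partial_{y_r}$, and we get
\[ \|p\chi s\|^2\le\|\Phi_t^*s\|^2+\frac Ct\Big(\|s\|^2+\sum_j\|\nabla_j^ts\|^2\Big)=\|\Phi_t^*s\|^2+o(1).\qedhere \]
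\end{proof}

\subsection{The $[Q,R]=0$ theorem}

\begin{theorem}\label{t:main}
Let $(M,\f,\omega,J,g)$, $(L,\nabla^L)$ and $(\g,a,\mu)$ satisfy conditions \textup{(i)--(iii)} of Section \ref{s:data}, and let $0$ be a regular value of $\mu$. Then
\[ RR_\g(M,\f,L)^\g=RR(M_0,\f_0,L_0). \]
\end{theorem}

\begin{proof}
By Proposition \ref{p:indices} we must show that $m=\ind(A)-\ind(B)$ is zero. Fix $\lambda>C_0$ and consider
\[ \mathbb A_t=\begin{pmatrix}A_t&\lambda\Phi_t\\ \lambda\Phi_t^*&-B\end{pmatrix}, \]
acting from the $L^2_1$ completion of $\E\oplus\E_0$ to its $L^2_0$ completion. Reverse the grading of $\E_0$, so that $\mathbb A_t$ is odd. It differs from $A\oplus(-B)$ by an operator bounded on $L^2_0$. By Lemma \ref{l:elliptic}, its restrictions $\mathbb A_t^+$ and $\mathbb A_t^-$ are Fredholm, with indices $m$ and $-m$. An injective Fredholm operator has non-positive index, so it suffices to show that $\mathbb A_t$ is injective for some $t$.

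Suppose not. Then along a sequence $t\to\infty$ there are $s=s_t$ and $u=u_t$ with
\[ A_ts=-\lambda\Phi_tu,\qquad Bu=\lambda\Phi_t^*s,\qquad \|s\|^2+\|u\|^2=1 .\]
They are smooth, by repeated use of Lemma \ref{l:elliptic}(a), and $\|A_ts\|,\|Bu\|\le\lambda$. The two equations and Proposition \ref{p:gaussian}(b) give
\begin{align*}
\lambda\big(\|\Phi_tu\|^2+\|\Phi_t^*s\|^2\big)&=-\pair{A_ts}{\Phi_tu}+\pair{\Phi_t^*s}{Bu}\\
&=-\pair{s}{A_t\Phi_tu-\Phi_tBu}\le C_0(1+\lambda t^{-1/2}).
\end{align*}
By Proposition \ref{p:gaussian}(a) and (c), the left side is at least $\lambda-o(1)$. Letting $t\to\infty$ gives $\lambda\le C_0$, a contradiction.
\end{proof}

\begin{remark}
Let $M$ be compact, let $\f$ be the foliation by points, and suppose that the action on $M$ and $L$ comes from a compact connected group $G$. Then $\E_0$ is the space of spinors on the orbifold $\mu^{-1}(0)/G$, and Theorem \ref{t:main} is Meinrenken's theorem \cite{Meinrenken}. In this case $W=P$, so Theorem \ref{t:molino} is not needed.
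\end{remark}

\end{document}
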